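\documentclass[runningheads,envcountsame,envcountsect,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\bondage}{\textsc{Bondage}\xspace}
\newcommand{\dbondage}{$d$\textsc{-Bondage}\xspace}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}\xspace}
\newcommand{\SigmaTwoP}{\ensuremath{\mathsf{\Sigma}_2^{\mathsf P}}\xspace}
\newcommand{\ThetaTwoP}{\ensuremath{\mathsf{\Theta}_2^{\mathsf P}}\xspace}
\newcommand{\DeltaTwoP}{\ensuremath{\mathsf{\Delta}_2^{\mathsf P}}\xspace}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\lst}{\operatorname{list}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\eps}{\varepsilon}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\begin{document}
\title{Tight Hardness of the Bondage Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
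\institute{}
\maketitle

\begin{abstract}
The bondage number $b(G)$ of an $n$-vertex graph $G$ is the least number of edges that must be removed to raise its domination number.
Hamada, Morimoto, and Ono recently proved that deciding $b(G)\le d$ is \SigmaTwoP-complete, and \ThetaTwoP-complete on chordal graphs when $d$ is fixed.
We show that both results survive an almost linear gap.
For every $0<\eps<1/2$, it is \SigmaTwoP-hard to distinguish $b(G)\le n^{\eps}$ from $b(G)>n^{1-\eps}$, and \ThetaTwoP-hard to distinguish $b(G)=1$ from $b(G)>n^{1-\eps}$.
Both statements hold on split graphs and on bipartite graphs.
In particular, approximating the bondage number within a factor of $n^{1-\eps}$ is \SigmaTwoP-hard, whereas a factor of $O(n)$ is trivial.
We also answer two questions of the same authors.
For polylogarithmic $d$, the problem is complete for an extension of \ThetaTwoP by limited nondeterminism.
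Under the Exponential Time Hypothesis, it cannot be solved in time $2^{2^{o(\tw(G))}}n^{o(\tw(G))}$, so the doubly exponential dependence of their treewidth algorithm is necessary.
\end{abstract}

\section{Introduction}
A vertex set dominates a graph $G$ if it meets every closed neighborhood, and the domination number $\gamma(G)$ is the size of a smallest such set.
Removing edges never lowers $\gamma(G)$.
The \emph{bondage number} $b(G)$ of Fink et al.~\cite{FJKR} counts how many edges must be removed before $\gamma(G)$ goes up.
In the \bondage problem, the input consists of $G$ and an integer $d$, and the question is whether $b(G)\le d$.
We write \dbondage when $d$ is a constant.

Hamada, Morimoto, and Ono~\cite{HMO} located these problems in the polynomial hierarchy: \bondage is \SigmaTwoP-complete, and \dbondage is \ThetaTwoP-complete for each $d\ge1$, even on chordal graphs.
Their \SigmaTwoP-hardness theorem concerns the exact value of $b(G)$ on general graphs.
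It leaves room for an algorithm that, with the help of a SAT oracle, estimates $b(G)$ closely, or computes it exactly on split graphs or bipartite graphs.

Our main theorem excludes both possibilities unless the polynomial hierarchy collapses.
On either graph class, it is \SigmaTwoP-hard to tell whether an $n$-vertex graph has bondage number at most $n^{\eps}$ or more than $n^{1-\eps}$.
Since $1\le b(G)<2n$, the exponent of this gap is best possible.
The graph construction behind the theorem also yields results for constant and polylogarithmic $d$, and a tight lower bound for treewidth.
Table~\ref{tab:overview} and Section~\ref{sec:contrib} list the results.

\subsection{Related work}
\bondage was shown to be \NP-hard by Hu and Xu~\cite{HX}, and on bipartite graphs by Hu and Sohn~\cite{HS}.
Bakal and Borse~\cite{BB} proved that the case $d=1$ is \NP-hard and \coNP-hard on split graphs.
The closest work to ours is that of Hamada et al.~\cite{HMO}.
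Besides the two completeness theorems, they prove $b(G)\le4\tw(G)-2$ and give an algorithm with running time $2^{2^{O(\tw(G))}}n$.
They ask whether the double exponential is needed, and what happens for intermediate bounds such as $d=O(\log n)$.
Gr\"une and Wulf~\cite{GW} prove \SigmaTwoP-completeness for a different way of blocking dominating sets, in which vertices are forbidden.
On the algorithmic side, Gima~\cite{Gima} gives meta-theorems for treewidth and clique-width that allow quantification over optimal solutions.
We know of no earlier \SigmaTwoP-hardness of approximation for the bondage number.

Hardness of approximation at the second level was developed by Umans~\cite{Umans}, who used dispersers to encode a witness as a small set that can be recovered from any moderately large superset.
Ta-Shma, Umans, and Zuckerman~\cite{TUZ} obtained nearly linear factors in this way for problems such as \textsc{Succinct Set Cover}.
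Such factors do not carry over automatically to other problems: Dick and Umans~\cite{DU} exhibit a related problem for which the right exponent is $1/2$.
Lemmas~\ref{lem:sketch} and~\ref{lem:base} below are a version of Umans's method, based on the expanders of Guruswami, Umans, and Vadhan~\cite{GUV}.

Doubly exponential lower bounds for treewidth are known for choosability~\cite{MM}, for $\exists\forall$-SAT~\cite{LM}, and for some problems in \NP~\cite{Foucaud}.
Ours shares with them the use of a separator of logarithmic size to address a clause.

\subsection{Our contributions}\label{sec:contrib}
\begin{table}[t]
\centering
\caption{Comparison with Hamada et al.~\cite{HMO}. The new results in the first three rows hold on split graphs and on bipartite graphs; the last holds on bipartite graphs.}
\label{tab:overview}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l@{\quad}l@{\quad}l}
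\hline
Setting & Hamada et al. & This paper\\
\hline
general $d$ & \SigmaTwoP-complete & \SigmaTwoP-hard gap $n^{\eps}$ vs.\ $n^{1-\eps}$\\
fixed $d$ & \ThetaTwoP-complete (chordal) & \ThetaTwoP-hard gap $1$ vs.\ $n^{1-\eps}$\\
$d\le\log^\kappa n$ & open & $\mathcal C_\kappa$-complete\\
treewidth $k$ & time $2^{2^{O(k)}}n$ & no time $2^{2^{o(k)}}n^{o(k)}$ under ETH\\
\hline
\end{tabular}
\end{table}

\begin{itemize}
\item
Distinguishing $b(G)\le n^\eps$ from $b(G)>n^{1-\eps}$ is \SigmaTwoP-hard on split graphs and on bipartite graphs, even when $\gamma(G)$ is given.
This is our main result. (Theorem~\ref{thm:sigma})

\item
On the same classes, distinguishing $b(G)=1$ from $b(G)>n^{1-\eps}$ is \ThetaTwoP-hard.
For $d\le\log^\kappa n$, \bondage is complete for a class $\mathcal C_\kappa$ that extends \ThetaTwoP by $O(\log^{\kappa+1}n)$ nondeterministic bits. (Theorems~\ref{thm:theta} and~\ref{thm:inter})

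\item
Under the Exponential Time Hypothesis (ETH), \bondage has no algorithm with running time $2^{2^{o(k)}}n^{o(k)}$, where $k$ is the treewidth, or even the number of vertices whose removal leaves a star forest. (Theorem~\ref{thm:tw})
\end{itemize}

The difficulty in the main result is that any edge may be deleted, including the edges of the gadgets that verify the instance.
The usual remedy is to use so many copies of a vertex that one of them remains untouched.
But a verifier that handles $M$ deletions already has size at least $M$, so copying leads to $M^2$ vertices and a gap below $\sqrt n$.
We instead protect the verifier in a constant number of levels.
Each level has fewer variables than the one below, copies them more often, and takes over the variables that are damaged below it (Lemma~\ref{lem:step}).
This lemma combines a Bloom filter~\cite{Bloom} with expander-based storage of sets (cf.~\cite{BMRV}).
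Hierarchical protection is a familiar idea in fault-tolerant computation~\cite{Gacs}, and a substitution based on copying and majority appears in the work of de Haan and Szeider~\cite{dHS} on robust constraint satisfaction.

\section{Preliminaries}
Graphs are finite, simple, and undirected, and have at least one edge; $n$ denotes the number of vertices.
A \emph{split graph} is a graph whose vertices can be partitioned into a clique and an independent set.
We write $[m]=\{1,\dots,m\}$, and logarithms have base $2$.
If $u$ and $v$ are adjacent, then $\gamma(G)\le\gamma(G-\{u,v\})+1$, while deleting all edges at $u$ and $v$ gives domination number $\gamma(G-\{u,v\})+2$.
Hence $1\le b(G)<2n$.

The class \ThetaTwoP consists of the languages decidable in polynomial time with logarithmically many queries to a SAT oracle.
Distinguishing two disjoint graph properties is \emph{hard} for a class if, for each language in the class, some deterministic polynomial-time map sends members to graphs with the first property and nonmembers to graphs with the second.
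ETH~\cite{IP} implies that 3-SAT on $N$ variables cannot be solved in time $2^{o(N)}$.

For a CNF formula $\Phi$, let $|\Phi|$ be the number of clauses.
Its \emph{width} is the largest size of a clause.
For a variable $v$, let $v^1=v$ and $v^0=\neg v$.
Circuits have fan-in two, and their size counts inputs and gates.
The \emph{Tseitin encoding} of a circuit of size $S$ is a CNF formula of width at most $3$ with $S$ variables and $O(S)$ clauses.
An assignment to the inputs extends to a satisfying assignment of it exactly when the circuit accepts.

Batcher's network~\cite{Batcher} sorts $N$ records with $O(N\log^2N)$ comparators.
Consequently, a circuit of size $(m+Q)\log^{O(1)}(m+Q)$ can perform $Q$ simultaneous \emph{lookups} in a table of $m$ bits.
It sorts the table entries and the requests together by address, placing each entry before the requests for it.
It then copies the bits to the requests in one scan, and sorts again to restore the original order.

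We use the following expanders, stated for error parameter $1/2$.

\begin{theorem}[Guruswami, Umans, and Vadhan~\cite{GUV}]\label{thm:guv}
Fix $\alpha>0$. For all integers $N\ge K\ge2$, there is a map $\Gamma\colon[N]\times[\Delta]\to[m]$, computable in time $(\log N)^{O(1)}$, with $\Delta=O((\log N\log K)^{1+1/\alpha})$ and $m\le\Delta^2K^{1+\alpha}$, such that $|\Gamma(X\times[\Delta])|\ge\Delta|X|/2$ for every $X\subseteq[N]$ with $|X|\le K$.
\end{theorem}

\section{Classical Complexity in the Polynomial Hierarchy}
We begin with a graph construction shared by all our reductions.
We then treat fixed, general, and intermediate values of $d$, in this order.

\subsection{From formulas to graphs}
For a set $E$ of variables of a CNF formula $\Phi$, let $\Phi-E$ be obtained by removing all literals of these variables from all clauses; an empty clause is false.
We say that the variables of $E$ are \emph{erased}.
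Equivalently, both literals of an erased variable count as false.

A \emph{weighted formula} is a CNF formula in which every variable $v$ has a positive integer weight $w(v)$, and some variables are designated as \emph{switches}.
Switches must have weight $1$ and occur only positively.
Let $w(E)$ be the total weight of a set $E$ of variables, and $w(\Phi)$ the total weight of all variables.
We call $\Phi$
\begin{itemize}
\item \emph{$k$-fragile} if $\Phi$ is satisfiable, but $\Phi-E$ is unsatisfiable for some set $E$ of at most $k$ switches;
\item \emph{$M$-robust} if $\Phi-E$ is satisfiable for every set $E$ of variables with $w(E)\le M$.
\end{itemize}
The next lemma turns erasures into edge deletions.
Like the reductions in~\cite{HMO}, it relies on pendant edges and untouched copies.

\begin{lemma}\label{lem:graph}
Let $\Phi_1,\dots,\Phi_r$ be weighted formulas on disjoint sets of variables, and let $M\ge1$ be an integer.
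Let $\nu$ be the total number of variables and $u$ the number of unsatisfiable formulas.
In time polynomial in $n$, one can construct a connected graph $G$, bipartite or split as desired, with
\[
M<n\le\sum_{i=1}^r\bigl(3w(\Phi_i)+|\Phi_i|\bigr)+(r+4)(M+1)
\]
and the following properties.
\begin{enumerate}
\item[(a)] $\gamma(G)=2+\nu+u$.
\item[(b)] If some $\Phi_i$ is $k$-fragile, then $b(G)\le k$.
\item[(c)] If every satisfiable $\Phi_i$ is $M$-robust, then $b(G)>M$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each variable $v$, create $w(v)$ \emph{literal vertices} labeled $v$ and, unless $v$ is a switch, $w(v)$ literal vertices labeled $\neg v$.
Join all of them to a new \emph{guard} $g_v$.
For each $i$, create $M+1$ \emph{jokers} of $\Phi_i$.
For each clause of $\Phi_i$, create a \emph{clause vertex} adjacent to the jokers of $\Phi_i$ and to all vertices labeled by a literal of the clause.
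Let $U_i$ be the set of all vertices created for $\Phi_i$, and let $A$ be the set of all literal vertices and jokers.
Finally, add sets $H,H'$ of $2M+1$ vertices each, and two vertices $g,g'$.
Join every vertex of $H$ to all of $A\cup H'\cup\{g\}$, and join $g'$ to all of $H'$.

This graph is connected and bipartite, with $A\cup H'\cup\{g\}$ as one side.
To obtain a split graph, make $A\cup H\cup H'$ a clique.
The bounds on $n$ are immediate, and the rest of the proof applies to both graphs.
For a set $E$ of variables, let $u(E)$ be the number of indices $i$ for which $\Phi_i-E$ is unsatisfiable.

First let $E$ be a set of switches, and let $F_E$ consist of the unique edge at $g_t$ for each $t\in E$.
We show that
\begin{equation}\label{eq:lower}
\gamma(G-F_E)\ge2+\nu+u(E).
\end{equation}
Let $D$ dominate $G-F_E$.
It meets both $H\cup\{g\}$ and $H'\cup\{g'\}$.
Suppose that $\Phi_i$ has $\nu_i$ variables.
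The closed neighborhoods of their guards in $G-F_E$ are disjoint subsets of $U_i$, so $|D\cap U_i|\ge\nu_i$.
If equality holds, then $D\cap U_i$ consists of one vertex from each of these neighborhoods.
It thus contains no joker, no clause vertex, no literal vertex of a switch in $E$, and at most one literal vertex of any other variable.
As the clause vertices are dominated, the labels in $D\cap U_i$ extend to an assignment satisfying $\Phi_i-E$.
This proves~\eqref{eq:lower}.

Next let $F$ be any set of at most $M$ edges.
Call a vertex of $A$ \emph{spoiled} if an edge of $F$ joins it to a guard or a clause vertex.
Each edge spoils at most one vertex.
Let $E_F$ be the set of variables $v$ with at least $w(v)$ spoiled literal vertices, so that $w(E_F)\le|F|$.
We show that
\begin{equation}\label{eq:upper}
\gamma(G-F)\le2+\nu+u(E_F).
\end{equation}
Select one vertex of $H$ and one of $H'$ that are not incident with $F$.
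Together they dominate $A\cup H\cup H'\cup\{g,g'\}$.
If $\Phi_i-E_F$ is unsatisfiable, select all guards of $\Phi_i$ and one of its unspoiled jokers.
Otherwise, take a satisfying assignment of $\Phi_i-E_F$, in which we may set all switches to true.
For each variable $v$ of $\Phi_i$, select $g_v$ if $v\in E_F$, and an unspoiled vertex labeled by the true literal of $v$ if $v\notin E_F$.
In both cases, the guards and clause vertices of $\Phi_i$ are dominated in $G-F$.
This proves~\eqref{eq:upper}.

Taking $E=F=\emptyset$ gives (a).
In the situation of (b), some set $E$ of at most $k$ switches has $u(E)=u+1$, and~\eqref{eq:lower} applies.
In the situation of (c), we have $u(E_F)=u$ whenever $|F|\le M$, and~\eqref{eq:upper} applies.
\end{proof}

\subsection{Gap hardness for \ThetaTwoP}

\begin{theorem}\label{thm:theta}
For every $0<\eps<1$, distinguishing $b(G)=1$ from $b(G)>n^{1-\eps}$ is \ThetaTwoP-hard, on split graphs and on bipartite graphs.
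\end{theorem}
\begin{proof}
Fix a \ThetaTwoP machine and an input.
Simulate the machine on each of the polynomially many sequences of oracle answers.
For each accepting sequence $i$, construct CNF formulas $\varphi_i$ and $\psi_i$ on fresh variables as follows.
The formula $\varphi_i$ is satisfiable exactly when all queries answered yes are satisfiable.
The formula $\psi_i$ is satisfiable exactly when some query answered no is satisfiable.
If no sequence accepts, use one pair with $\varphi_1$ unsatisfiable.
The input is accepted if and only if, for some $i$, the formula $\varphi_i$ is satisfiable and $\psi_i$ is not.

With a new switch $t_i$, let
\[
\Phi_i=\varphi_i\wedge\bigwedge_{C\in\psi_i}(t_i\vee C),
\]
and give all other variables weight $M+1$.
Then $\Phi_i$ is satisfiable exactly when $\varphi_i$ is, and $\Phi_i-\{t_i\}=\varphi_i\wedge\psi_i$.
If the input is accepted, some $\Phi_i$ is therefore $1$-fragile.
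If it is rejected, every satisfiable $\Phi_i$ is $M$-robust, since $t_i$ is its only variable of weight at most $M$.
Lemma~\ref{lem:graph} gives $b(G)=1$ and $b(G)>M$, respectively.

Here $n\le SM$, where $S$ is polynomial in the input length and independent of $M$.
Choosing $M=S^{\lceil1/\eps\rceil}$ gives $n\le M^{1+\eps}$, and hence $n^{1-\eps}\le M$.
\end{proof}

We may take $S\ge d$ in this proof, and \dbondage belongs to \ThetaTwoP~\cite{HMO}.

\begin{corollary}
For each constant $d\ge1$, \dbondage is \ThetaTwoP-complete on split graphs and on bipartite graphs.
\end{corollary}

\subsection{Gap hardness for \SigmaTwoP}
Throughout this subsection, $p\ge4$ is a fixed integer on which hidden constants may depend.
We first encode strings as small sets of \emph{cells}, so that a circuit of nearly linear size can find all strings encoded inside a given set.

\begin{lemma}\label{lem:sketch}
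There is a positive integer $c=c(p)$ such that the following holds for all integers $s\ge2$ and $1\le K<2^s$.
There are an integer $m\le K^{1+1/p}s^c$ and nonempty sets $h(x)\subseteq[m]$ of size at most $s^c$, for $x\in\{0,1\}^s$, with the properties below, where
\[
h(X)=\bigcup_{x\in X}h(x),\qquad \lst(B)=\{x\in\{0,1\}^s\mid h(x)\subseteq B\}.
\]
\begin{enumerate}
\item[(a)] If $|X|\le K$, then $|h(X)|\ge|X|$.
\item[(b)] If $B\subseteq[m]$ and $|B|\le K$, then $|\lst(B)|\le K$.
\item[(c)] A circuit of size at most $s^c$ lists the cells of $h(x)$, given $x$.
A circuit of size at most $K^{1+1/p}s^c$, given the characteristic vector of $B$, tests whether $|B|\le K$ and, if so, outputs $\lst(B)$ as $K$ records, some of which may be marked as empty.
\end{enumerate}
Both circuits can be constructed in time polynomial in $s$ and $K$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:guv} with $\alpha=1/p$, $N=2^{s+1}$, and size bound $K+1$, and replace every right-hand vertex by two copies.
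Identify the binary strings of length at most $s$ with distinct elements of $[N]$ by prepending a $1$.
We obtain $m\le K^{1+1/p}s^{O(1)}$ cells and, for each such string $y$, a set $\Gamma(y)$ of $s^{O(1)}$ cells, such that any $\ell\le K+1$ strings together receive at least $\ell$ cells.
Let $h(x)$ be the union of $\Gamma(y)$ over the nonempty prefixes $y$ of $x$, including $x$ itself.
Property (a) and the first circuit are immediate.

Let $|B|\le K$.
At most $K$ strings $y$ satisfy $\Gamma(y)\subseteq B$, since $K+1$ of them would receive at least $K+1$ cells.
Let $L_i$ be the set of strings of length $i$ all of whose nonempty prefixes $y$ satisfy $\Gamma(y)\subseteq B$.
Then $|L_i|\le K$ for all $i$, and $L_s=\lst(B)$, which proves (b).

The second circuit counts the elements of $B$ and computes $L_0,\dots,L_s$ in turn.
It extends each record of $L_i$ by one bit in both ways, evaluates $\Gamma$ on the $2K$ candidates, and looks up the resulting cells in $B$.
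It marks the unsuccessful candidates and the extensions of empty records as empty, sorts them to the end, and keeps the first $K$ records.
Each of the $s$ rounds has size $(m+K)s^{O(1)}$.
Since $s\ge2$, a large enough $c$ gives all stated bounds.
\end{proof}

We reduce from the following \SigmaTwoP-complete problem~\cite{Stockmeyer}: given a circuit $\psi(x,z)$, is there an $x$ such that $\psi(x,z)=0$ for all $z$?
By adding unused bits to $x$, we may assume that $x\in\{0,1\}^s$, that $\psi$ has size at most $2s$, and that $s$ exceeds any prescribed constant.
Let $R$ be the least power of two with $R\ge s^{c+1}$, and set $M=R^p$.
The next lemma creates a gap as long as only switches are erased.

\begin{lemma}\label{lem:base}
In polynomial time, one can construct a satisfiable CNF formula $\Phi_0$ of width at most $3$, with at most $R^{p+2}$ variables and clauses, and a set $T$ of variables that occur only positively, such that the following hold.
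\begin{enumerate}
\item[(a)] If $\psi$ is a yes-instance, then $\Phi_0-E$ is unsatisfiable for some $E\subseteq T$ with $|E|\le R$.
\item[(b)] If $\psi$ is a no-instance, then $\Phi_0-E$ is satisfiable for every $E\subseteq T$ with $|E|\le M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $M$ is polynomial in $s$, we have $M<2^s$ for large $s$.
Apply Lemma~\ref{lem:sketch} with $K=M$.
Consider a circuit whose inputs are the characteristic vector $(\beta_1,\dots,\beta_m)$ of a set $B$ and strings $z_1,\dots,z_M$.
It accepts if $|B|\le M$ and $\psi(x_i,z_i)=1$ for every nonempty record $x_i$ of $\lst(B)$.
Its size is $O(R^{p+1}s^c+Ms)=O(R^{p+2}/s)$.
Let $T=\{t_1,\dots,t_m\}$ be a set of new variables, and let $\Phi_0$ consist of the Tseitin encoding of the circuit and the clauses $t_j\vee\beta_j$ for $j\in[m]$.
The size bounds hold for large $s$.
As $\lst(\emptyset)=\emptyset$, we can satisfy $\Phi_0$ with $B=\emptyset$ and all $t_j$ true.

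Suppose that $\psi(x,z)=0$ for all $z$, and let $E=\{t_j\mid j\in h(x)\}$.
Then $|E|\le s^c\le R$.
A satisfying assignment of $\Phi_0-E$ would have $h(x)\subseteq B$, that is, $x\in\lst(B)$, and the circuit would reject.
This proves (a).

For (b), let $B=\{j\mid t_j\in E\}$ and make the variables of $T\setminus E$ true.
For every nonempty record $x_i$ of $\lst(B)$ there is a $z_i$ with $\psi(x_i,z_i)=1$, and with these choices the circuit accepts.
\end{proof}

It remains to protect the variables outside $T$.
The following lemma protects a set $V$ of variables against $k$ erasures.
Its main feature is that the number of new variables is governed by $k$, not by $|V|$.

\begin{lemma}\label{lem:step}
Fix an integer $\omega\ge1$. Let $R$ be a sufficiently large power of two, and let $1\le k\le R^p$ be an integer.
Let $\Phi$ be a CNF formula of width at most $\omega$, and let $V$ be a set of at most $R^{p+3}$ of its variables.
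In time polynomial in $R$ and the size of $\Phi$, one can construct a CNF formula $\Phi'$ on the variables of $\Phi$ and at most $kR^3$ new variables, of width at most $2p\omega$ and with
\[
|\Phi'|\le(\log R)^{O(1)}|\Phi|+kR^3,
\]
such that the following hold for every set $E$ of variables of $\Phi$ disjoint from $V$.
\begin{enumerate}
\item[(a)] If $\Phi'-E$ is satisfiable, then so is $\Phi-E$.
\item[(b)] If $\Phi-E$ is satisfiable, then so is $\Phi'-(E\cup E')$ for every $E'\subseteq V$ with $|E'|\le k$.
\end{enumerate}
A variable outside $V$ that occurs only positively in $\Phi$ does so in $\Phi'$ as well.
\end{lemma}
\begin{proof}
Let $\sigma=2p\log R-1$.
Since $2^\sigma=R^{2p}/2\ge R^{p+3}$, we may identify $V$ with a subset of $\{0,1\}^\sigma$.
Apply Lemma~\ref{lem:sketch} to strings of length $\sigma$ with $K=\sigma^ck$, which is less than $2^\sigma$ for large $R$.
As $k^{1/p}\le R$, both $m$ and the size of the second circuit are at most $kR\sigma^{3c}$.
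A pair $(x,a)\in\{0,1\}^\sigma\times\{0,1\}$ has $2p\log R$ bits.
We cut it into $2p$ digits $\delta_1(x,a),\dots,\delta_{2p}(x,a)\in[R]$, which determine the pair.

\paragraph{Construction.}
For each cell $j\in[m]$, introduce a variable $\beta_j$ and variables $y_{j,i,e}$ for $i\in[2p]$ and $e\in[R]$.
Given an assignment, let $B=\{j\mid\beta_j=1\}$, and say that cell $j$ \emph{stores} $(x,a)$ if $y_{j,i,\delta_i(x,a)}=1$ for all $i\in[2p]$.
Consider the condition
\begin{quote}
$(*)$\quad $|B|\le K$, and for every $x\in\lst(B)$, some cell of $h(x)$ stores $(x,0)$ or $(x,1)$.
\end{quote}
A circuit can test $(*)$ by computing $\lst(B)$, evaluating $h$ on its records, and making at most $4pK\sigma^c$ lookups in the table of the $2pRm$ variables $y_{j,i,e}$.
This circuit has size $kR^2(\log R)^{O(1)}$.
For large $R$, its Tseitin encoding $\Psi$ has at most $kR^3$ variables and clauses.
The variables of $\Psi$ are the new variables.

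For $v\in V$ and $a\in\{0,1\}$, define
\[
Q(v^a)=\bigwedge_{j\in h(v)}(v^a\vee\beta_j)\ \wedge\ \bigwedge_{j\in h(v)}\ \bigvee_{i=1}^{2p}\neg y_{j,i,\delta_i(v,1-a)}.
\]
The first conjunction says that $v^a$ is true or $v\in\lst(B)$.
The second says that no cell of $h(v)$ stores $(v,1-a)$.
Replace every literal $v^a$ of $\Phi$ with $v\in V$ by $Q(v^a)$, expand each clause by the distributive law, and add the clauses of $\Psi$.
The result is $\Phi'$.

Each $Q(v^a)$ has at most $2\sigma^c$ clauses and width at most $2p$.
A clause of $\Phi$ therefore yields at most $(2\sigma^c)^\omega$ clauses of width at most $2p\omega$.
This gives the size bounds, and the claim on positive occurrences is clear.
The distributive law holds for arbitrary truth values of the literals.
Thus we may evaluate $\Phi'$ in its unexpanded form even when variables are erased.

\paragraph{Proof of (a).}
Take an assignment satisfying $\Phi'-E$.
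No variable of $\Psi$ or of any $Q(v^a)$ is erased; in particular, $(*)$ holds.
Suppose that $Q(v^0)$ and $Q(v^1)$ are both true for some $v\in V$.
One of the literals $v^0,v^1$ is false, so $v\in\lst(B)$.
By $(*)$, some cell of $h(v)$ stores a pair $(v,a)$, which contradicts $Q(v^{1-a})$.
Hence at most one of the two formulas is true.

Reassign each $v\in V$ to the value $a$ for which $Q(v^a)$ is true, or arbitrarily if there is none.
Every clause of $\Phi$ contains a true literal whose variable lies outside $E\cup V$, or a literal $v^a$ with $v\in V$ for which $Q(v^a)$ was true.
The new assignment therefore satisfies $\Phi-E$.

\paragraph{Proof of (b).}
Let $f$ satisfy $\Phi-E$, and put $f(x)=0$ for the strings $x\in\{0,1\}^\sigma\setminus V$.
Set $B=h(E')$, so that $|B|\le\sigma^ck=K$.
By Lemma~\ref{lem:sketch}(a),(b) and Hall's theorem, there is an injection $\mu\colon\lst(B)\to[m]$ with $\mu(x)\in h(x)$.
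For each $x\in\lst(B)$ and $i\in[2p]$, make $y_{\mu(x),i,\delta_i(x,f(x))}$ true, and make all other variables $y_{j,i,e}$ false.
Then cell $\mu(x)$ stores $(x,f(x))$ and no other pair, and the remaining cells store nothing.
Thus $(*)$ holds, and the assignment extends to one satisfying $\Psi$.
Assign the variables of $\Phi$ according to $f$.

We check that $Q(v^{f(v)})$ is true for every $v\in V$ after $E'$ is erased.
Its second conjunction holds because no cell stores $(v,1-f(v))$.
If $v\notin E'$, the first conjunction is satisfied by the literal $v^{f(v)}$.
If $v\in E'$, it is satisfied because $h(v)\subseteq B$.
Every clause of $\Phi$ has a literal that is true under $f$ and whose variable is not in $E$.
This literal, or its replacement, satisfies the corresponding part of $\Phi'-(E\cup E')$.
\end{proof}

We now apply Lemma~\ref{lem:step} repeatedly, each time to the variables created in the previous round.

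\begin{theorem}\label{thm:sigma}
For every $0<\eps<1/2$, distinguishing $b(G)\le n^\eps$ from $b(G)>n^{1-\eps}$ is \SigmaTwoP-hard, on split graphs and on bipartite graphs.
This holds even if $\gamma(G)$ is given with the input.
\end{theorem}
\begin{proof}
Fix an integer $p\ge5/\eps$, and let $R$, $M=R^p$, $\Phi_0$, and $T$ be as in Lemma~\ref{lem:base}.
Let $V_0$ be the set of variables of $\Phi_0$ outside $T$.
For $\ell=0,1,\dots,p$, apply Lemma~\ref{lem:step} to $\Phi_\ell$ and $V_\ell$ with $k=R^{p-\ell}$.
Call the resulting formula $\Phi_{\ell+1}$ and its set of new variables $V_{\ell+1}$.
Each application is valid, because $|V_0|\le R^{p+2}$, $|V_{\ell+1}|\le R^{p-\ell+3}\le R^{p+3}$, and the width of $\Phi_\ell$ is at most the constant $3(2p)^\ell$.

Let $\Phi=\Phi_{p+1}$, with $T$ as its set of switches, and give the variables of $V_\ell$ weight $R^\ell$.
Then
\[
w(V_{\ell+1})\le R^{p-\ell+3}\cdot R^{\ell+1}=R^{p+4}\qquad(0\le\ell\le p).
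\]
Hence $w(\Phi)=O(R^{p+4})$.
As there are only $p+1$ rounds, we also have $|\Phi|\le R^{p+3}(\log R)^{O(1)}$.
Let $G$ be the graph given by Lemma~\ref{lem:graph} for the single formula $\Phi$ and the bound $M$.
The construction takes polynomial time, and $R^p<n\le R^{p+5}$ for large $R$.

For $E\subseteq T$, Lemma~\ref{lem:step} with $E'=\emptyset$ shows that $\Phi-E$ is satisfiable if and only if $\Phi_0-E$ is.
In particular, $\Phi$ is satisfiable, so the reduction knows $\gamma(G)$ by Lemma~\ref{lem:graph}(a).
If $\psi$ is a yes-instance, then $\Phi$ is $R$-fragile by Lemma~\ref{lem:base}(a), and
\[
b(G)\le R\le n^{1/p}\le n^\eps.
\]

Now let $\psi$ be a no-instance, and let $E$ be any set of variables with $w(E)\le R^p$.
Put $E_T=E\cap T$ and $E_\ell=E\cap V_\ell$.
Then $|E_T|\le M$, $|E_\ell|\le R^{p-\ell}$ for $\ell\le p$, and $E_{p+1}=\emptyset$.
We claim that
\[
\Phi_\ell-(E_T\cup E_0\cup\dots\cup E_{\ell-1})
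\]
is satisfiable for $0\le\ell\le p+1$.
For $\ell=0$, this is Lemma~\ref{lem:base}(b).
The erased set is disjoint from $V_\ell$, so Lemma~\ref{lem:step}(b) with $E'=E_\ell$ gives the step from $\ell$ to $\ell+1$.
For $\ell=p+1$, the claim says that $\Phi-E$ is satisfiable.
Thus $\Phi$ is $M$-robust, and
\[
b(G)>R^p\ge n^{p/(p+5)}\ge n^{1-\eps},
\]
as required.
\end{proof}

\begin{corollary}\label{cor:approx}
The following hold on split graphs and on bipartite graphs.
\begin{enumerate}
\item[(a)] For every $0<\eps<1$, computing a number between $b(G)$ and $n^{1-\eps}b(G)$ is \SigmaTwoP-hard.
Unless $\SigmaTwoP=\DeltaTwoP$, this is impossible in polynomial time even with an \NP oracle.
\item[(b)] For every rational $0<\alpha<1$, \bondage with $d=\lfloor n^\alpha\rfloor$ is \SigmaTwoP-complete.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), use Theorem~\ref{thm:sigma} with $\eps/2$ and compare the computed number with $n^{1-\eps/2}$.
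For (b), use it with $\eps<\min\{\alpha,1-\alpha\}$; membership in \SigmaTwoP is shown in~\cite{HMO}.
\end{proof}

\subsection{Intermediate deletion bounds}
For an integer $\kappa\ge0$, let $\mathcal C_\kappa$ be the class of languages accepted by polynomial-time machines of the following form.
On an input of length $s$, the machine first runs deterministically and makes $O(\log s)$ queries to a SAT oracle.
It then guesses $O(\log^{\kappa+1}s)$ bits and makes one last query.
The input is accepted if the last answer is no for some guess.

These classes are closed under polynomial-time many-one reductions.
For $\kappa=0$, the polynomially many possible last queries can be merged into one, so
\[
\ThetaTwoP=\mathcal C_0\subseteq\mathcal C_1\subseteq\mathcal C_2\subseteq\dots\subseteq\SigmaTwoP.
\]

\begin{theorem}\label{thm:inter}
For every integer $\kappa\ge1$, \bondage restricted to $d\le\log^\kappa n$ is $\mathcal C_\kappa$-complete, also on split graphs and on bipartite graphs.
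\end{theorem}
\begin{proof}
For membership, find $\gamma(G)$ by binary search, guess a set $F$ of at most $d$ edges, and ask whether $G-F$ has a dominating set of size $\gamma(G)$.

For hardness, fix a machine of the above form and an input of length $s\ge2$.
Let $d=\lfloor\log^\kappa s\rfloor$.
After padding, a guess is a tuple $y\in[q]^d$, where $q\ge s$ is a power of two that is polynomial in $s$.
For each sequence $i$ of answers in the first phase, construct a CNF formula $\varphi_i$ that is satisfiable exactly when all queries answered yes are.
Also construct a circuit $\psi_i(y,z)$ such that $\psi_i(y,\cdot)$ is satisfiable exactly when some query answered no, or the last query for the guess $y$, is satisfiable.
Call $y$ a \emph{witness} for $i$ if $\psi_i(y,\cdot)$ is unsatisfiable.
The input is accepted if and only if some $i$ with $\varphi_i$ satisfiable has a witness.

Let $B_y=\{(j,y_j)\mid j\in[d]\}$.
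Consider a circuit whose inputs are $z$ and the characteristic vector $(\beta_{j,e})$ of a set $B\subseteq[d]\times[q]$.
It accepts if $B$ misses some row $\{j\}\times[q]$, or if $B=B_y$ for some $y$ and $\psi_i(y,z)=1$.
Let $\Phi_i$ consist of its Tseitin encoding, the formula $\varphi_i$ on separate variables, and the clauses $t_{j,e}\vee\beta_{j,e}$ with new switches $t_{j,e}$.
Use fresh variables for each $i$, and give all variables other than switches weight $d+1$.
Since $B=\emptyset$ is accepted, $\Phi_i$ is satisfiable exactly when $\varphi_i$ is.

Suppose that $\varphi_i$ is satisfiable.
If $y$ is a witness for $i$, erasing the $d$ switches indexed by $B_y$ forces $B\supseteq B_y$, and the circuit rejects every such $B$.
So $\Phi_i$ is $d$-fragile.
If $i$ has no witness, then every $B$ with $|B|\le d$ is accepted for some $z$, because it misses a row or equals some $B_y$.
Taking for $B$ the indices of the erased switches shows that $\Phi_i$ is $d$-robust.
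By Lemma~\ref{lem:graph} with $M=d$, the input is accepted if and only if $b(G)\le d$.
Finally, $n\ge q\ge s$ gives $d\le\log^\kappa n$.
\end{proof}

\section{Hardness with respect to treewidth}
On graphs of treewidth $k$, \bondage can be solved in time $2^{2^{O(k)}}n$~\cite{HMO}.
It can also be solved in time $n^{O(k)}$: since $b(G)\le4k-2$~\cite{HMO}, it suffices to compute $\gamma(G-F)$ by the standard dynamic program for every set $F$ of at most $4k-2$ edges.
We show that neither $O(k)$ can be replaced by $o(k)$.
The reduction starts by grouping variables, as in the lower bound of P\u{a}tra\c{s}cu and Williams~\cite{PW} for \textsc{Dominating Set}.
An error-correcting code then keeps the separator small.

\begin{theorem}\label{thm:tw}
Unless ETH fails, \bondage cannot be solved in time $2^{2^{o(k)}}n^{o(k)}$, even on bipartite graphs given with $k$ vertices whose removal leaves a star forest.
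The same bound holds when $k$ is the treewidth, pathwidth, treedepth, or feedback vertex set number.
\end{theorem}
\begin{proof}
Let $\chi$ be a 3-CNF formula on $N$ variables without repeated clauses, where $N$ is large, and set $d=\lceil\log N\rceil$.
Divide the variables into $d$ groups of size at most $\lceil N/d\rceil$.
Let $U$ be the disjoint union of $[d]$ and the set of clauses.
Then $|U|=O(N^3)$, so $|U|\le2^{4d}$.
For each assignment $a$ to the $i$th group, let $S_{i,a}\subseteq U$ consist of $i$ and the clauses satisfied by $a$.
A cover of $U$ by at most $d$ of these sets uses exactly one set per group.
Such a cover therefore exists if and only if $\chi$ is satisfiable.

Let $L=16d$.
A Hamming ball of radius $2d$ in $\{0,1\}^L$ has at most $(8\mathrm e)^{2d}\le2^{10d}$ elements.
Hence we can greedily choose codewords $C(u)\in\{0,1\}^L$, for $u\in U$, at pairwise distance at least $2d+1$.
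For $y\in\{0,1\}^L$, let $\dec(y)$ be an element of $U$ whose codeword is nearest to $y$.
If $y$ is within distance $d$ of $C(u)$, then $\dec(y)=u$.
Since $2^L=N^{O(1)}$, the code and the map $\dec$ can be computed in polynomial time.

Define a weighted formula $\Phi$ with a switch $t_{i,a}$ for each pair $(i,a)$, and further variables $z_1,\dots,z_L$ of weight $1$.
For each $(i,a)$ and each $y\in\{0,1\}^L$ with $\dec(y)\in S_{i,a}$, include the clause
\[
t_{i,a}\vee z_1^{1-y_1}\vee\dots\vee z_L^{1-y_L}.
\]
Making all switches true satisfies $\Phi$.

If $\chi$ is satisfiable, erase the $d$ switches of a cover.
For every assignment $y$ to $(z_1,\dots,z_L)$, some set of the cover contains $\dec(y)$, and the corresponding clause is false.
Thus $\Phi$ is $d$-fragile.

If $\chi$ is unsatisfiable, let $E$ be any set of at most $d$ variables.
Some $u\in U$ lies in no set $S_{i,a}$ with $t_{i,a}\in E$.
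Assign $C(u)$ to $(z_1,\dots,z_L)$ and make the remaining switches true.
A clause whose switch is erased belongs to a word $y$ with $\dec(y)\ne u$.
This word differs from $C(u)$ in more than $d$ positions, so the clause has a true literal that is not erased.
Thus $\Phi$ is $d$-robust.

Let $G$ be the bipartite graph of Lemma~\ref{lem:graph} for $\Phi$ and $M=d$.
Then $b(G)\le d$ if and only if $\chi$ is satisfiable.
Remove $H$, $H'$, the jokers, and the literal vertices of $z_1,\dots,z_L$.
These are
\[
k=2(2d+1)+(d+1)+2L=37d+3=O(\log N)
\]
vertices.
Every clause contains exactly one switch, so what remains consists of isolated vertices and stars centered at the literal vertices of the switches.

We have $n\le2^{N/d}N^{O(1)}=2^{O(N/\log N)}$, so $G$ is constructed in time $2^{o(N)}$.
An algorithm with the stated running time would decide $\chi$ in time
\[
2^{2^{o(\log N)}}\cdot2^{o(\log N)\cdot O(N/\log N)}=2^{o(N)},
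\]
contrary to ETH.
The four other parameters of $G$ are at most $k+2$, so the same calculation applies to them.
\end{proof}

\section{Concluding Remarks}
As the deletion bound grows from a constant through $\log^\kappa n$ to $n^\alpha$, \bondage is complete for \ThetaTwoP, $\mathcal C_\kappa$, and \SigmaTwoP, respectively.
This also shows that the bound $n^\eps$ in Theorem~\ref{thm:sigma} cannot be lowered to a constant unless $\SigmaTwoP=\ThetaTwoP$, or to $\log^\kappa n$ unless $\SigmaTwoP=\mathcal C_\kappa$.
We do not know how the classes $\mathcal C_\kappa$ with $\kappa\ge1$ compare with \DeltaTwoP.

Our graphs contain large complete bipartite subgraphs.
It would be interesting to know whether \ThetaTwoP-hardness persists on planar graphs or on graphs of bounded degree.

\begin{thebibliography}{99}
\bibitem{BB} Bakal, Borse: Paper in the proceedings of IWOCA 2026. Results quoted from~\cite{HMO}
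\bibitem{Batcher} Batcher, K.E.: Sorting networks and their applications. In: AFIPS Spring Joint Computer Conference (1968)
\bibitem{Bloom} Bloom, B.H.: Space/time trade-offs in hash coding with allowable errors. Commun. ACM \textbf{13}(7) (1970)
\bibitem{BMRV} Buhrman, H., Miltersen, P.B., Radhakrishnan, J., Venkatesh, S.: Are bitvectors optimal? SIAM J. Comput. \textbf{31}(6) (2002)
\bibitem{DU} Dick, K., Umans, C.: Improved inapproximability factors for some $\Sigma_2^p$ minimization problems. ECCC TR09-107 (2009)
\bibitem{FJKR} Fink, J.F., Jacobson, M.S., Kinch, L.F., Roberts, J.: The bondage number of a graph. Discrete Math. \textbf{86} (1990)
\bibitem{Foucaud} Foucaud, F., Galby, E., Khazaliya, L., Li, S., Mc~Inerney, F., Sharma, R., Tale, P.: Problems in NP can admit double-exponential lower bounds when parameterized by treewidth or vertex cover. arXiv:2307.08149 (2023)
\bibitem{Gacs} G\'acs, P.: Reliable computation with cellular automata. J. Comput. Syst. Sci. \textbf{32}(1) (1986)
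\bibitem{Gima} Gima, T.: Extending Courcelle's theorem with optimality predicates. arXiv:2608.20175 (2026)
\bibitem{GW} Gr\"une, C., Wulf, L.: The complexity of blocking all solutions. arXiv:2502.05348 (2025)
\bibitem{GUV} Guruswami, V., Umans, C., Vadhan, S.: Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. J. ACM \textbf{56}(4) (2009)
\bibitem{dHS} de Haan, R., Szeider, S.: The parameterized complexity of reasoning problems beyond NP. arXiv:1312.1672 (2013)
\bibitem{HMO} Hamada, S., Morimoto, H., Ono, H.: Computational complexity of the bondage problem. arXiv:2611.38042 (2026)
\bibitem{HS} Hu, F.T., Sohn, M.Y.: The algorithmic complexity of bondage and reinforcement problems in bipartite graphs. Theor. Comput. Sci. \textbf{535} (2014)
\bibitem{HX} Hu, F.T., Xu, J.M.: On the complexity of the bondage and reinforcement problems. J. Complexity \textbf{28}(2) (2012)
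\bibitem{IP} Impagliazzo, R., Paturi, R.: On the complexity of $k$-SAT. J. Comput. Syst. Sci. \textbf{62}(2) (2001)
\bibitem{LM} Lampis, M., Mitsou, V.: Treewidth with a quantifier alternation revisited. In: IPEC (2017)
\bibitem{MM} Marx, D., Mitsou, V.: Double-exponential and triple-exponential bounds for choosability problems parameterized by treewidth. In: ICALP (2016)
\bibitem{PW} P\u{a}tra\c{s}cu, M., Williams, R.: On the possibility of faster SAT algorithms. In: SODA (2010)
\bibitem{Stockmeyer} Stockmeyer, L.J.: The polynomial-time hierarchy. Theor. Comput. Sci. \textbf{3}(1) (1976)
\bibitem{TUZ} Ta-Shma, A., Umans, C., Zuckerman, D.: Lossless condensers, unbalanced expanders, and extractors. Combinatorica \textbf{27}(2) (2007)
\bibitem{Umans} Umans, C.: Hardness of approximating $\Sigma_2^p$ minimization problems. In: FOCS (1999)
\end{thebibliography}

\end{document}
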